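\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
\textbf{\LARGE Infinitely Many Attracting Invariant Tori of Quadratic Vector Fields
by the Renormalization Group Method}
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\textbf{Abstract}

Hilbert's 16th problem has a higher dimensional version in which limit cycles are replaced by isolated
invariant tori. This article shows that their number is not bounded in terms of the degree, and that it
need not be finite for a single vector field. For every $n\geq 3$ and $1\leq d\leq n-1$, a quadratic vector
field on $\R^n$ is constructed which has infinitely many attracting normally hyperbolic invariant $d$-tori in
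a bounded region. Tori of codimension one are included, and the degree two cannot be lowered.
The proof applies the renormalization group method uniformly to orbits which approach a heteroclinic cycle,
so that one invariant manifold of the reduced equation is reproduced at infinitely many scales.

\section{Introduction}

A planar polynomial vector field has finitely many limit cycles, by the work of Bam\'on [2] for degree two and of
\'Ecalle [6] and Ilyashenko [11] in general. A bound depending only on the degree, which is asked for in
Hilbert's 16th problem, is announced in a recent preprint [15].
In dimension three, periodic orbits no longer separate the phase space, and a chaotic system has infinitely many of them.
Invariant tori of codimension one do separate it, and they are the natural candidates for a finiteness theorem.

We consider polynomial systems
\begin{equation}
\dot{x}=X(x),\qquad x\in\R^n,\quad \deg X\leq q,
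\end{equation}
and write $\mathcal{T}(n,d,q)$ for the supremum of the number of their normally hyperbolic invariant tori of dimension $d$.
Novaes and Pereira [13] proposed the determination of the number of isolated invariant tori as a version
of Hilbert's 16th problem, in $\R^3$ and in higher dimensions. They turned planar limit cycles into tori
and obtained a lower bound of order $q^3$ for $\mathcal{T}(3,2,q)$.
In [14] they proved for codimension $n-d\geq 2$ that
\begin{equation}
\mathcal{T}(n,d,q)=\infty \quad\text{if}\quad q\geq 9\cdot 2^{d-1}-2,
\end{equation}
and they left the lower degrees as an open problem. For $d=1$, the threshold is the degree of a system on $\R^3$ with
infinitely many attracting limit cycles, which is recalled in [14].
The result (1.2) does not cover codimension one. To our knowledge, it has not been decided for any $n\geq3$ and $q\geq 2$
whether $\mathcal{T}(n,n-1,q)$ is finite.
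Infinitely many stable tori are known to occur for generic smooth systems in certain Newhouse regions [8],
but that theory does not by itself give a polynomial example of prescribed degree.

Our tool is the renormalization group (RG) method in the form given by Chiba [5].
It replaces a rapidly oscillating system by an autonomous one, the RG equation, and a normally hyperbolic
invariant manifold $N$ of the first non-zero term of this equation yields an invariant manifold of the original system
[5, Thm.2.9]. In its usual form the method detects finitely many manifolds, because the admissible size of the
perturbation depends on the compact set under study.

The first aim of this article is to remove this limitation near a heteroclinic cycle.
We treat a family of oscillations whose periods tend to infinity, and we prove that the rescaled return maps
are bounded on a fixed complex domain (Lemma 2.4).
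Consequently, one invariant manifold of a limit map gives infinitely many invariant manifolds for a single value of the
parameters (Thm.2.5).

The second aim is to decide the finiteness problem. An explicit quadratic system on $\R^3$ is shown to have
infinitely many attracting $2$-tori (Thm.3.1).
In higher dimensions we find a class of quadratic systems which contains attracting tori of codimension one (Prop.4.1),
and whose attracting normally hyperbolic manifolds can be reproduced infinitely often at the cost of one more dimension (Thm.4.2).
It follows that
\begin{equation}
\mathcal{T}(n,d,q)=\infty\qquad\text{for all } n\geq 3,\ 1\leq d\leq n-1,\ q\geq 2,
\end{equation}
and that infinitely many attracting $d$-tori are carried by one quadratic vector field (Thm.4.3).
The case $d=1$ is included for completeness; the main point is $d\geq2$.

Several ingredients come from earlier work. Our unperturbed flow is a variant of Hill's spherical vortex, and quadratic flows in a ball
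were studied by Bajer and Moffatt [1]. The repetition of dynamics on a logarithmic scale near a saddle-focus goes back to
Shilnikov [18], and Bobie\'nski and \.Zo\l\k{a}dek [3] used oscillations on such a scale against a multidimensional
form of the weakened Hilbert problem. Lemma 3.3 follows the classical treatment of invariant circles [17,4].
The coupling in Eq.(4.4) is that of the Nos\'e--Hoover oscillator [10], whose averaging is studied in [12].

An integer $\nu\geq1$, the order of normal hyperbolicity, is fixed throughout. It is arbitrary, and the choice of
parameters may depend on it.

\section{RG method near a heteroclinic cycle}

This section recalls the persistence of invariant manifolds in the form which we need, describes the unperturbed cycle,
and proves the theorem which produces infinitely many manifolds from one.

\subsection{Setting, definitions and basic lemmas}

\hd{Definition 2.1.} Let $N$ be a compact boundaryless $C^1$ submanifold, and let $\Pi$ be a smooth diffeomorphism defined near $N$
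with $\Pi(N)=N$. Denote by $A^j_x$ the map which $D\Pi^j$ induces on the normal space at $x\in N$.
We call $N$ \textit{normally attracting} if there is $j\geq 1$ such that
\[
\|A^j_x\|\cdot\max\bigl\{1,\ \|(D\Pi^j|_{T_xN})^{-1}\|^{\nu}\bigr\}<1\qquad\text{for all }x\in N .
\]
For a vector field, the definition is applied to the time-one map.

\medskip
Thus $N$ is attracting and $\nu$-normally hyperbolic. We use the following theorem for maps and for flows.

\hd{Theorem (Fenichel [7], Hirsch, Pugh and Shub [9]).}
A normally attracting manifold $N$ is of class $C^\nu$.
Every smooth system sufficiently $C^1$ close to the given one has a normally attracting manifold which is
$C^1$ close to $N$ and diffeomorphic to it. This manifold attracts uniformly a neighborhood of $N$ which does not depend on the perturbation.

\medskip
The next lemma is the version of [5, Thm.2.9] for return maps.

\hd{Lemma 2.2.} Let $R$ be a smooth vector field on an open subset of $\R^m$ or of $S^1\times\R$, with a normally attracting manifold $N$.
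In the first case let $J_\varepsilon$ be the identity. In the second case let $J_\varepsilon$ be any rotation of $S^1$, and suppose that
all rotations preserve $R$ and $N$. If smooth maps $\Pi_\varepsilon$ satisfy
\begin{equation}
\Pi_\varepsilon=J_\varepsilon\circ(id+\varepsilon R)+o(\varepsilon)
\end{equation}
in the $C^1$ norm near $N$, then for small $\varepsilon>0$ the map $\Pi_\varepsilon$ has a normally attracting manifold $N_\varepsilon$ diffeomorphic
to $N$, and $\Pi_\varepsilon|_{N_\varepsilon}$ is isotopic to the identity.

\hd{Proof.} Let $\Phi_t$ be the flow of $R$ and put $j=\lfloor1/\varepsilon\rfloor$.
The Gronwall estimate for the Euler scheme and for its derivative shows that
$\Pi_\varepsilon^j-J_\varepsilon^j\circ\Phi_1\to0$ in $C^1$ on a small neighborhood of $N$.
The maps $J\circ\Phi_1$, with $J$ a rotation, form a compact family for which $N$ is normally attracting.
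Hence $\Pi_\varepsilon^j$ has a normally attracting manifold $N_\varepsilon$, $C^1$ close to $N$, which attracts a fixed neighborhood of $N$.
The compact set $\Pi_\varepsilon(N_\varepsilon)$ lies in this neighborhood and is mapped onto itself by $\Pi^j_\varepsilon$, so it is contained in $N_\varepsilon$.
Since $\Pi_\varepsilon^j(N_\varepsilon)=N_\varepsilon$, we obtain $\Pi_\varepsilon(N_\varepsilon)=N_\varepsilon$.
Finally, if $N_\varepsilon$ is identified with $N$, then $\Pi_\varepsilon|_{N_\varepsilon}$ is $C^1$ close to $J_\varepsilon|_N$, which is isotopic to the identity. \qed

Suppose that $\Pi$ is the first return map of a flow to a transversal section, that $N$ is normally attracting for $\Pi$,
and that $\Pi|_N$ is isotopic to the identity. Then the orbits through $N$ form a manifold diffeomorphic to $N\times S^1$, the \textit{suspension} of $N$.
It is normally attracting for the flow. Indeed, the normal maps are the same, while the flow direction adds to the
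tangent map only a neutral vector and a shear. After $j$ returns the shear is a sum of $j$ terms controlled by the tangent maps of $\Pi$,
and the resulting factor $j^\nu$ is absorbed by the exponential decay in Definition 2.1.

In particular, consider $\dot\tau=1+O(\varepsilon)$, $\dot x=\varepsilon g(\tau,x)+O(\varepsilon^2)$ with $\tau\in S^1$.
Its first order RG equation is $\dot x=\varepsilon R_1(x)$, where $R_1$ is the mean of $g$ over $\tau$.
The return map is $id+2\pi\varepsilon R_1+O(\varepsilon^2)$, so that a normally attracting manifold $N$ of $R_1$ gives a
normally attracting manifold $N\times S^1$ for small $\varepsilon>0$.

\subsection{The unperturbed cycle}

Let $B$ be a real skew-symmetric $m\times m$ matrix, let $V_0\geq0$ be a quadratic form on $\R^m$ invariant under $e^{Bt}$, and let $\beta>0$.
Consider the system on $\R^m\times\R$
\begin{equation}\label{unp}
\dot\zeta=z\zeta+B\zeta,\qquad \dot z=\beta\rho-V_0(\zeta),\qquad \rho:=1-z^2-V_0(\zeta).
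\end{equation}
With $r=\sqrt{V_0(\zeta)}$, we have
\begin{equation}\label{pl}
\dot r=zr,\qquad \dot z=\beta\rho-r^2,\qquad \dot\rho=-2\beta z\rho .
\end{equation}
The axis $\zeta=0$ and the quadric $\rho=0$ are invariant, and they connect the equilibria $(\zeta,z)=(0,\pm1)$.
In the region $r>0,\ \rho>0$ there is the first integral
\begin{equation}\label{E}
E=-\log r-\frac1{2\beta}\log\rho .
\end{equation}
For large $E$, its level set in the $(r,z)$ plane is a periodic orbit $(r_E(t),z_E(t))$, whose period we denote by $T=T(E)$.
We choose the origin of time so that $r_E$ is maximal at $t=0$. Then $r_E$ is even, $z_E$ is odd, and $r_E$ is minimal at $t=\pm T/2$.

\hd{Lemma 2.3.} As $E\to\infty$, the following hold.\\
(i) $T(E)-2E$ has a finite limit.\\
(ii) $r_E(t)\to\sech t$ and $\rho_E(T/2+t)\to\sech^2\beta t$ locally uniformly in $t$.\\
(iii) $r_E(t)\leq Ce^{-|t|}$ and $\rho_E(T/2+t)\leq Ce^{-2\beta|t|}$ for $|t|\leq T/2$, with $C$ independent of $E$.

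\hd{Proof.} The points of the orbit at $t=0$ and $t=T/2$ tend to $(r,z)=(1,0)$ and $(0,0)$.
The solutions through these points are $(\sech t,-\tanh t)$ and $(0,\tanh\beta t)$, which gives (ii).
It also shows that the times spent in $r\geq1/4$ and in $\rho\geq1/4$ converge.
On the two remaining arcs, $u=\log r$ satisfies $\dot u=z$ and ranges over an interval of length $E+\mathrm{const}$. There
\[
z^2=1-e^{2u}-e^{-2\beta(u+E)},\qquad 0\leq \frac1{|z|}-1\leq C\bigl(e^{2u}+e^{-2\beta(u+E)}\bigr).
\]
Split the interval at its midpoint. By dominated convergence on each half, $\int(|z|^{-1}-1)\,du$ has a finite limit, and (i) follows.
The same bound gives $u=-|t|+O(1)$ for $|t|\leq T/2$. Together with (i) and $\rho=e^{-2\beta(u+E)}$, this proves (iii). \qed

\subsection{Uniform estimates for the return maps}

Now we perturb Eq.(\ref{unp}) to
\begin{equation}\label{gen}
\dot\zeta=z\zeta+B\zeta+F,\qquad \dot z=\beta\rho-G,\qquad \rho:=1-z^2-V,
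\end{equation}
where $F,G,V$ depend on $(z,\zeta)$ and on a parameter $\mu\in\R^2$. Our assumptions are as follows.

\hd{(A1)} $F,G,V$ are entire functions of $(z,\zeta,\mu)$ and are real for real arguments. At $\mu=0$, we have $F=0$ and $G=V=V_0$.
\hd{(A2)} $G$ and $V$ vanish to second order on $\zeta=0$. Further, $F(z,0,\mu)=0$ and $D_\zeta F(\pm1,0,\mu)=0$.
\hd{(A3)} The equality $\dot\rho=-2\beta z\rho$ holds for all $\mu$.

\medskip
For a small constant $h>0$, introduce in the region $\rho>0$ the variables
\begin{equation}
s=h\rho^{-1/(2\beta)},\qquad \chi=\zeta/s .
\end{equation}
By (A2) and (A3), they satisfy
\begin{equation}\label{blow}
\begin{array}{c}
\dot s=zs,\qquad \dot z=\beta\rho-s^2\hat G,\qquad \dot\chi=B\chi+(1-z^2)F_1\chi+sF_2,\\[0.15cm]
z^2+\rho+s^2\hat V=1,\qquad \rho s^{2\beta}=h^{2\beta},
\end{array}
\end{equation}
where $\hat G,\hat V,F_1,F_2$ are entire in $(z,s,\chi,\mu)$ and independent of $h$.
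We use $\chi$ as a coordinate on the section $\{z=0,\ \dot z>0\}$ near $\zeta=0$, and we denote the first return map by $\Pi_h(\chi,\mu)$.
For $\mu=0$ it is
\begin{equation}\label{P0}
\Pi_h(\chi,0)=e^{BT(E)}\chi,\qquad E=-\log h+P,\qquad P:=-\tfrac12\log V_0(\chi).
\end{equation}

\hd{Lemma 2.4.} Let $K\subset\{V_0>0\}$ be a compact set invariant under $e^{Bt}$.
There are $h_0>0$ and a complex neighborhood $\mathcal U$ of $K\times\{0\}$ in $\C^m\times\C^2$ with the following property.
For $0<h<h_0$, the map $\Pi_h$ is defined at the real points of $\mathcal U$, and it extends holomorphically to $\mathcal U$ with a bound independent of $h$.
The real orbit segments involved lie in a bounded set independent of $h$.

\hd{Proof.} Fix a small $\delta>0$. We cut the orbit at the sections $\rho=\delta$ and $s=\delta$ near each of the two equilibria.
This writes $\Pi_h$ as a composition of five maps, each expressed in the coordinate $\chi$.

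Consider first the two passages near the equilibria, where $\rho,s\leq\delta$.
Let $(\chi,\mu)$ lie in a large complex ball and let $\rho,s$ be real.
If $\delta$ is small, the equation $z^2+\rho+s^2\hat V=1$ has holomorphic solutions $z=\pm1+O(\rho+s^2)$.
Take $v=\log s$ as a real independent variable, so that $\rho=h^{2\beta}e^{-2\beta v}$. Then
\[
\frac{d\chi}{dv}=\pm B\chi+O(\rho+s),\qquad \int(\rho+s)\,|dv|\leq\Bigl(1+\frac1{2\beta}\Bigr)\delta .
\]
The end points of the $v$ interval do not depend on $(\chi,\mu)$.
Since $e^{Bv}$ is unitary, $|\chi|$ changes only by $O(\delta)$, however long the interval is.
Thus, for small $\delta$, both passage maps are holomorphic and uniformly bounded on a fixed ball containing $K\times\{0\}$.

The other three maps take a bounded time. Two of them follow the axis, from $z=0$ to $\rho=\delta$ and from $\rho=\delta$ to $z=0$.
For these we use the variables $(z,\rho,\chi)$ with $s=h\rho^{-1/(2\beta)}$. The equations and the initial conditions are analytic in $h$ at $h=0$.
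For $h=0$ and $\mu=0$, we have $z=\tanh\beta t$ up to a shift of time, and the sections are crossed transversally.
The third map follows the quadric from $s=\delta,\ z>0$ to $s=\delta,\ z<0$.
Here we use $(z,s,\chi)$ with $\rho=h's^{-2\beta}$, and the equations are analytic in $h'=h^{2\beta}$ at $h'=0$.
For $h'=0$ and $\mu=0$ they reduce to $\dot s=zs$, $\dot z=-s^2V_0(\chi)$ with $V_0(\chi)>0$ constant, and the crossings are again transversal.
Analytic dependence on initial values and parameters, and the implicit function theorem, show that these three maps are holomorphic and bounded
on a fixed complex neighborhood of $K\times\{0\}$ for small $h$.

For $\mu=0$, each of the five maps sends a point $\chi\in K$ to a point $e^{Bt}\chi\in K$.
By Cauchy's estimate, they have a common Lipschitz constant on a smaller neighborhood.
Hence their composition is defined and bounded on a neighborhood $\mathcal U$ independent of $h$.
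For real data, the orbit meets $z=0$ only once between its end points, and there $\dot z<0$. So the composition is the first return map.
The variables $z,s,\chi$ are bounded along the way, which gives the last assertion. \qed

By Montel's theorem, any sequence $h_k\to0$ has a subsequence along which $\Pi_{h_k}$ converges on $\mathcal U$, locally uniformly with all derivatives.
We call the limit $\Pi(\chi,\mu)$ a \textit{limit map}. We take $\mathcal U$ so small that $V_0>0$ at its real points.

\hd{Theorem 2.5 (Replication of invariant manifolds).}
Assume (A1) to (A3). Suppose that, for some real $\mu$, a limit map has a normally attracting manifold $N$ with $N\times\{\mu\}\subset\mathcal U$,
on which it is isotopic to the identity. Then, for this $\mu$, Eq.(\ref{gen}) has infinitely many pairwise disjoint normally attracting manifolds diffeomorphic to $N\times S^1$.
They lie in a bounded set.

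\hd{Proof.} For all large $k$ in the subsequence, $\Pi_{h_k}(\cdot,\mu)$ has a normally attracting manifold $N_k$ which is $C^1$ close to $N$,
and it is isotopic to the identity on $N_k$. The suspension of $N_k$ meets the section $\{z=0,\ \dot z>0\}$ exactly in $N_k$, where $|\zeta|$ is comparable to $h_k$.
After thinning out the sequence, these sets are disjoint. Then so are the suspensions. \qed

\section{Quadratic vector fields in dimension three}

We apply Thm.2.5 to an explicit family. The relevant term of its RG equation is a slow drift of the first integral $E$.
We compute the drift and show that it has an attracting zero.

\subsection{The system and its limit map}

Consider the quadratic system
\begin{equation}\label{3d}
\left\{\begin{array}{l}
\dot x=zx-(b\cosh\varepsilon-bz\sinh\varepsilon+ax)\,y,\\[0.1cm]
\dot y=zy+(b\cosh\varepsilon+bz\sinh\varepsilon+ax)\,x,\\[0.1cm]
\dot z=\beta(1-x^2-y^2-z^2)-x^2-y^2-2b\,xy\sinh\varepsilon .
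\end{array}\right.
\end{equation}

\hd{Theorem 3.1.} There are $b,\beta>0$ such that, for $\varepsilon=a^3$ and all sufficiently small $a>0$, Eq.(\ref{3d}) has infinitely many pairwise disjoint
normally attracting $2$-tori and infinitely many attracting hyperbolic periodic orbits in a bounded region.

\medskip
The proof is completed in Sec.3.3. A direct calculation shows that $\rho=1-x^2-y^2-z^2$ satisfies (A3).
Put $y=e^{\varepsilon z}\tilde y$, $\zeta=(x,\tilde y)$ and $\mu=(a,\varepsilon)$. We have
\[
(\cosh\varepsilon\mp z\sinh\varepsilon)\,e^{\pm\varepsilon z}=1\qquad\text{at } z=1 \text{ and at } z=-1,
\]
and $\dot z$ vanishes at $(\zeta,z)=(0,\pm1)$.
Hence the system for $(\zeta,z)$ satisfies (A1) and (A2), with $V_0=|\zeta|^2$ and with $B$ the generator of the rotation with angular velocity $b$.
This change of coordinates is the identity on $z=0$. Therefore the return maps can be computed in the original coordinates.
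With $x+iy=re^{i\theta}$ and with $E$ defined by Eq.(\ref{E}), we obtain
\begin{equation}\label{Eth}
\dot E=-bz\sinh\varepsilon\,\sin2\theta,\qquad
\dot\theta=b\cosh\varepsilon+ar\cos\theta+bz\sinh\varepsilon\,\cos2\theta .
\end{equation}

Put $\omega_*=\pi(\sqrt2-1)$. Then $0<\omega_*<\pi/2$, and $\omega_*/2\pi$ is Diophantine because it is a quadratic irrational.
For large $k$, choose $E_k$ such that $bT(E_k)=4\pi k+\omega_*$, and put $h_k=e^{-E_k}$.
On the section we write $\chi=e^{-P}(\cos\theta,\sin\theta)$, so that $E=E_k+P$.
Let $\Pi$ be a limit map for $K=\{|P|\leq\pi/b\}$; from now on $k$ runs over the corresponding subsequence.
By Lemma 2.3 (i),
\begin{equation}
\Pi(\theta,P)=(\theta+\omega_*+2bP,\ P)\qquad\text{for } a=\varepsilon=0 .
\end{equation}
For $\varepsilon=0$ and any $a$, the variables $(r,z)$ still obey Eq.(\ref{pl}).
Thus the $P$ component of $\Pi$ is $P+\varepsilon f(\theta,P,a)+O(\varepsilon^2)$, where
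\begin{equation}\label{f}
f=\lim_{k\to\infty}f_k,\qquad f_k=-b\int_{-T/2}^{T/2}z_E(t)\sin2\theta(t)\,dt .
\end{equation}
Here $\theta(t)$ is the solution of $\dot\theta=b+ar_E(t)\cos\theta$ with $\theta(-T/2)=\theta$, and the convergence holds with all derivatives.

\subsection{Calculation of the drift}

For $\varepsilon=0$, the function $w=e^{i\theta}$ solves the Riccati equation
\begin{equation}\label{ric}
\dot w=ibw+\frac{ia}{2}\,r_E(t)(1+w^2),
\end{equation}
whose solution maps are automorphisms of the unit disc.
So the angular parts of $\Pi_{h_k}$ and of $\Pi$ are M\"obius maps. Their coefficients are determined by the images of three points.
Hence they are analytic in $(P,a)$ and converge with all derivatives.

At $(P,a)=(0,0)$, these maps are the rotation by $\omega_*$.
By the implicit function theorem, for $(P,a)$ in a neighborhood of $(0,0)$ independent of $k$, they have fixed points $w_k(P,a)\to w_\infty(P,a)$ in the disc, which vanish for $a=0$.
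Define the angle $\varphi$ by
\[
e^{i\varphi}=\frac{e^{i\theta}-w_\infty}{1-\overline{w_\infty}\,e^{i\theta}} .
\]
Then, for $\varepsilon=0$, the map $\Pi$ takes the form $(\varphi,P)\mapsto(\varphi+\omega(P,a),P)$ with $\omega(P,0)=\omega_*+2bP$.
We denote the mean over $\varphi$ by $\langle\,\cdot\,\rangle$, and we put
\begin{equation}
\begin{array}{c}
\displaystyle\kappa(x)=\frac{\pi x}{\sinh\pi x}=\frac12\int_\R\sech^2t\,\cos 2xt\,dt,\qquad \gamma=\int_\R\sech t\,\cos bt\,dt=\pi\sech\frac{\pi b}2,\\[0.35cm]
\displaystyle\Psi_b(\omega)=\frac1{\gamma^{2}}\int_\R\sech^2t\,\Bigl(\int_\R\cos\bigl(b|t-t'|-\tfrac\omega2\bigr)\sech t'\,dt'\Bigr)^2dt .
\end{array}
\end{equation}

\hd{Lemma 3.2.} We have $\langle f\rangle=a^2D(P)+O(a^3)$, where
\begin{equation}\label{D}
D(P)=\frac{\gamma^2}{16\sin^2(\omega/2)}\bigl(\Psi_b(\omega)-1-\kappa(b/\beta)\bigr),\qquad\omega=\omega_*+2bP .
\end{equation}
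The constants $b,\beta>0$ can be chosen so that $D(0)=0$, $D'(0)<0$ and $\kappa(b)>\kappa(b/\beta)$.

\hd{Proof.} Fix $k$ and define $\varphi$ by means of $w_k$ in place of $w_\infty$.
Let $w(t)$ be the $T$-periodic solution of Eq.(\ref{ric}) with $w(-T/2)=w_k$.
The point $e^{i\theta(t)}$ is the image of $e^{i\varphi}$ under a disc automorphism which sends $0$ to $w(t)$.
The mean value property gives $\langle e^{2i\theta(t)}\rangle=w(t)^2$.

Expansion of Eq.(\ref{ric}) in $a$ gives $w=a(p-i\dot p/b)+O(a^2)$, where $p$ is the periodic solution of $\ddot p+b^2p=-br_E/2$. Explicitly,
\begin{equation}\label{p}
p(t)=-\frac1{4\sin(bT/2)}\int_{-T/2}^{T/2}\cos\bigl(b|t-t'|-bT/2\bigr)\,r_E(t')\,dt',\qquad|t|\leq T/2 .
\end{equation}
Since $\mathrm{Im}\,w^2=-(a^2/b)\,\frac{d}{dt}p^2+O(a^3)$, Eq.(\ref{f}) and an integration by parts yield $\langle f_k\rangle=a^2D_k+O(a^3)$ with
\[
D_k=-\int_{-T/2}^{T/2}\dot z_E\,p^2\,dt=\int_{-T/2}^{T/2}(r_E^2-\beta\rho_E)\,p^2\,dt .
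\]
The Taylor coefficients of $\langle f_k\rangle$ in $a$ converge to those of $\langle f\rangle$, so it remains to find $\lim D_k$.

By Lemma 2.3, the function $p$ is bounded uniformly in $k$, and dominated convergence applies to Eq.(\ref{p}) and to $D_k$.
The term with $r_E^2$ tends to $\gamma^2\Psi_b(\omega)/(16\sin^2(\omega/2))$.
For fixed $\tau\geq0$, Eq.(\ref{p}) gives
\[
p\bigl(\pm(T/2-\tau)\bigr)\to-\frac{\gamma\cos b\tau}{4\sin(\omega/2)} .
\]
Since $\int_\R\beta\sech^2\beta\tau\,\cos^2b\tau\,d\tau=1+\kappa(b/\beta)$, the term with $\rho_E$ gives the remaining part of Eq.(\ref{D}).

As $b\to0$, the function $\Psi_b(\omega)$ tends to $2\cos^2(\omega/2)=1+\cos\omega$, together with its derivative, and $\kappa(b)\to1$.
Hence we can fix $b>0$ such that
\[
0<\Psi_b(\omega_*)-1<\kappa(b)<1,\qquad \Psi_b'(\omega_*)<0 .
\]
The function $\kappa$ takes every value in $(0,1)$, so there is $\beta>0$ with $\kappa(b/\beta)=\Psi_b(\omega_*)-1$.
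This choice has the required properties. \qed

\subsection{Proof of Theorem 3.1}

The rotation angle $\omega$ depends on $P$, and this twist is much stronger than the drift. We therefore carry the RG transformation to a sufficiently high order.

\hd{Lemma 3.3.} Consider a real analytic family of maps
\begin{equation}\label{tw}
(\varphi,P)\mapsto\bigl(\varphi+\omega(P,a)+a^3g(\varphi,P,a),\ P+a^3f(\varphi,P,a)\bigr),
\end{equation}
defined for $\varphi\in S^1$ and $(P,a)$ near $(0,0)$. Suppose that $\omega(0,0)/2\pi$ is Diophantine and that
$\langle f\rangle=a^2D(P)+O(a^3)$ with $D(0)=0$ and $D'(0)<0$.
Then for small $a>0$ there is a normally attracting circle, on which the map is isotopic to the identity.

\hd{Proof.} Suppose that $f-\langle f\rangle$ and $g-\langle g\rangle$ vanish to order $j\geq0$ in $(P,a)$, and let $f_j,g_j$ be their homogeneous parts of degree $j$.
Take new coordinates $(\varphi+a^3u,\ P+a^3v)$, where $u,v$ are homogeneous of degree $j$ in $(P,a)$ with coefficients analytic in $\varphi$.
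The map keeps the form (\ref{tw}), and $f,g$ are replaced by
\[
f+v(\varphi+\omega)-v(\varphi)+O(a^3),\qquad g+u(\varphi+\omega)-u(\varphi)-\partial_P\omega\cdot v(\varphi)+O(a^3).
\]
Each of the terms $O(a^3)$ contains $u$, $v$ or one of their first derivatives as a factor, so it vanishes to order at least $j+2$.
With $\omega_0=\omega(0,0)$, the Diophantine condition provides analytic solutions with mean zero of
\[
v(\varphi+\omega_0)-v(\varphi)=-f_j,\qquad u(\varphi+\omega_0)-u(\varphi)=\partial_P\omega(0,0)\,v(\varphi)-g_j .
\]
This step raises $j$ by one, and it changes $\langle f\rangle$ only by $O(a^3)$.

After nine steps, the oscillating parts of $f$ and $g$ are $O((|P|+|a|)^9)$, and $\langle f\rangle=a^2\tilde D(P,a)$ with $\tilde D$ analytic and $\tilde D(P,0)=D(P)$.
Let $P_a=O(a)$ be the zero of $\tilde D(\cdot,a)$, and put $P=P_a+a^6\sigma$ with $|\sigma|\leq1$. The map becomes
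\[
(\varphi,\sigma)\mapsto\bigl(\varphi+c(a),\ \sigma+a^5D'(0)\sigma\bigr)+O(a^6)
\]
in the $C^1$ norm, with a constant $c(a)$.
Now apply Lemma 2.2 with the small parameter $a^5$, the vector field $R=(0,D'(0)\sigma)$ and $N=\{\sigma=0\}$. \qed

\hd{Proof of Thm.3.1.} Fix $b,\beta$ as in Lemma 3.2 and put $\varepsilon=a^3$.
In the coordinates $(\varphi,P)$ the limit map has the form (\ref{tw}). The terms of order $\varepsilon^2$ change $f$ only by $O(a^3)$.
Thus Lemma 3.3 gives a normally attracting circle of $\Pi$, and Thm.2.5 gives infinitely many tori.

For the periodic orbits, we work near $P_1=-\omega_*/(2b)$, where $bT(E_k+P_1)-4\pi k\to0$.
For $a=0$ we have $\theta(t)=\theta+b(t+T/2)$, and an integration by parts turns Eq.(\ref{f}) into
$f_k=\frac12\int(r_E^2-\beta\rho_E)\cos2\theta(t)\,dt$. By Lemma 2.3,
\[
f(\theta,P_1,0)=c\cos2\theta,\qquad c=\kappa(b)-\kappa(b/\beta)>0 .
\]
At $P=P_1$ and $\mu=0$, the derivative of the angular part of $\Pi$ with respect to $a$ is $\lim\int r_E\cos\theta(t)\,dt=\gamma\cos\theta$.
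With $P=P_1+a\sigma$, the limit map is therefore
\[
(\theta,\sigma)\mapsto\bigl(\theta+a(2b\sigma+\gamma\cos\theta+O(a)),\ \ \sigma+a^2(c\cos2\theta+O(a))\bigr).
\]
The implicit function theorem gives a fixed point with $\theta=\pi/4+O(a)$.
At this point, $D\Pi-id$ has trace $-a\gamma/\sqrt2+O(a^2)$ and determinant $4bca^3+O(a^4)$.
Both of its eigenvalues are thus small and negative, and the fixed point is a hyperbolic sink.
Thm.2.5, with $N$ this point, gives infinitely many attracting hyperbolic periodic orbits. \qed

\section{Quadratic vector fields in higher dimensions}

In dimension $n\geq4$ there is enough room to prescribe the RG equation within a large class of quadratic systems.
We first find one torus in this class and then replicate it.

\subsection{A class of systems with tori of codimension one}

Let $\mathcal S_m$ be the class of systems on $\R^m$ of the form
\begin{equation}\label{S}
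\dot u=-y_1,\qquad\dot y=u\,e_1+Q(y),\qquad u\in\R,\ y\in\R^{m-1},
\end{equation}
where $e_1,e_2,\dots$ is the standard basis and $Q$ is any polynomial vector field of degree at most two.

\hd{Proposition 4.1.} For every $m\geq3$, some system in $\mathcal S_m$ has a normally attracting torus of dimension $m-1$.

\hd{Proof.} We use induction on $m$. For $m=3$, consider the following member of $\mathcal S_3$:
\begin{equation}
\dot u=-y,\qquad\dot y=u+\varepsilon y(\alpha_1-v),\qquad\dot v=yv+\varepsilon(y^2-1+\alpha_2v).
\end{equation}
Put $u=A\cos\tau$, $y=A\sin\tau$ and $Z=ve^u$. Then $\dot\tau=1+O(\varepsilon)$ and
\[
A\dot A=\varepsilon y^2(\alpha_1-Ze^{-u}),\qquad\dot Z=\varepsilon\bigl(e^u(y^2-1)+\alpha_2Z\bigr).
\]
The means of $e^{\pm u}$ and $y^2e^{\pm u}$ over $\tau$ are $I_0(A)$ and $AI_1(A)$, where $I_j$ are the modified Bessel functions.
Introduce $\sigma$ by $d\sigma=dA/I_1(A)$. After division by $\varepsilon$, the first order RG equation reads
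\begin{equation}\label{bes}
\dot\sigma=-Z+\frac{\alpha_1A}{2I_1(A)},\qquad\dot Z=AI_1(A)-I_0(A)+\alpha_2Z .
\end{equation}
It suffices to find an attracting hyperbolic limit cycle of this equation.

For $\alpha_1=\alpha_2=0$, it is Hamiltonian with $H=Z^2/2+U(\sigma)$ and $U'=AI_1-I_0$.
The ratio $AI_1/I_0$ increases from $0$ to $\infty$ with positive derivative.
So $U$ has a single critical point, a nondegenerate minimum at some $A=A_0$, and we normalize its value to be $0$.
As $A\to0$, we have $\sigma\to-\infty$ and $U'\to-1$. As $A\to\infty$, we have $dU/dA=A-I_0/I_1\to\infty$.
Hence $U\to\infty$ at both ends, and all levels $H=e>0$ are closed orbits.

The divergence of Eq.(\ref{bes}) is $\alpha_1\psi/2+\alpha_2$, where
\[
\psi=1-AI_1'/I_1=-AI_2/I_1\in(-A,0).
\]
Let $M(e)$ be the mean of $\psi$ over $\{H<e\}$ with respect to $d\sigma\,dZ$. Then $M(e)\to\psi(A_0)<0$ as $e\to0$.
On the other hand, $\int|\psi|\,d\sigma\leq\int_0^\infty A\,dA/I_1<\infty$, so the integral of $\psi$ over $\{H<e\}$ is $O(\sqrt e)$.
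The area of this set is at least $\sqrt e$ times the length of $\{U<e/2\}$, and this length tends to infinity.
Thus $M(e)\to0$ as $e\to\infty$, and there is $e_0$ with $M'(e_0)>0$.

Choose $\alpha_1=-2\delta$ and $\alpha_2=\delta M(e_0)$. By the divergence theorem, the change of $H$ during one revolution is
\[
\delta\cdot\mathrm{Area}\{H<e\}\cdot\bigl(M(e_0)-M(e)\bigr)+O(\delta^2),
\]
as in Pontryagin's criterion [16]. The leading term has a zero at $e_0$ with negative derivative.
For small $\delta>0$, this gives an attracting hyperbolic limit cycle. Lemma 2.2 then gives a normally attracting $2$-torus for small $\varepsilon>0$.

Next, suppose that Eq.(\ref{S}) has a normally attracting torus $N$. Consider the system
\begin{equation}
\dot x=-w,\qquad\dot w=x-\varepsilon\delta\,wy_1,\qquad\dot y=\varepsilon\Bigl(\frac{w^2-1}{\delta}\,e_1+Q(y)\Bigr).
\end{equation}
It belongs to $\mathcal S_{m+1}$, with $x$ as the distinguished variable.
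Put $x^2+w^2=2(1+\delta u)$. The mean of $w^2$ over the polar angle is $1+\delta u$, so that the first order RG equation, divided by $\varepsilon$, is
\[
\dot u=-(1+\delta u)y_1,\qquad\dot y=u\,e_1+Q(y).
\]
For small $\delta>0$, it is $C^1$ close to Eq.(\ref{S}) near $N$ and has a normally attracting torus diffeomorphic to $N$.
For small $\varepsilon>0$, Lemma 2.2 gives a normally attracting torus $N\times S^1$. \qed

\subsection{Realization as an RG equation near the cycle}

\hd{Theorem 4.2.} Let $m\geq3$, and suppose that a system in $\mathcal S_m$ has a normally attracting manifold $N$.
Then some quadratic vector field on $\R^{m+1}$ has, in a bounded region, infinitely many pairwise disjoint normally attracting manifolds diffeomorphic to $N\times S^1$.

\hd{Proof.} Define $B$ on $\R^{m-1}$ by $Be_1=e_2$, $Be_2=-e_1$ and $Be_j=0$ for $j\geq3$.
Let $\lambda\in\R$, and let $W(w,\eta)$ be a homogeneous quadratic map from $\R\times\R^{m-1}$ to $\R^{m-1}$; both will be chosen below. Consider
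\begin{equation}\label{hd}
\left\{\begin{array}{l}
\dot w=zw-\mu_2\lambda z\eta_2,\\[0.1cm]
\dot\eta=z\eta+B\eta+\mu_1W(w,\eta),\\[0.1cm]
\dot z=\rho-w^2+\mu_2\lambda w\eta_2,\qquad\rho=1-z^2-w^2 .
\end{array}\right.
\end{equation}
This system is quadratic, and $\dot\rho=-2z\rho$. The variable $\tilde w=w-\mu_2\lambda z\eta_1$ satisfies
\[
\dot{\tilde w}=z\tilde w-\mu_2\lambda\dot z\,\eta_1-\mu_1\mu_2\lambda zW_1 .
\]
Hence (A1) to (A3) hold for $\zeta=(\tilde w,\eta)$, with $\beta=1$, $V_0=\tilde w^2$, and $B$ extended by zero in the direction of $\tilde w$.
Again the change of coordinates is the identity on $z=0$.
In the region $w>0,\ \rho>0$, put $\xi=\eta/w$ and $E=-\log w-\frac12\log\rho$. Then
\begin{equation}\label{xi}
\dot E=\mu_2\lambda z\xi_2,\qquad\dot\xi=B\xi+\mu_1wW(1,\xi)+\mu_2\lambda z\xi_2\,\xi .
\end{equation}

Choose $E_k$ with $T(E_k)=2\pi(2k+1)$ and put $h_k=e^{-E_k}$. On the section, $\chi=e^{-P}(1,\xi)$ and $E=E_k+P$.
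Let $\Pi$ be a limit map for $K=\{|P|\leq1,\ |\xi|\leq L\}$, where $L$ is a large constant to be fixed together with $W$.
For $\mu=0$, it is $(\xi,P)\mapsto(e^{2PB}\xi,P)$. We compute its first derivatives with respect to $\mu$ at $P=0$,
where the unperturbed solution is $\xi(t)=e^{B(t+\pi)}\xi$ for $|t|\leq T/2$.

If $\mu_2=0$, then $(w,z)$ obeys Eq.(\ref{pl}) with $r=w$, and $P$ is conserved.
By variation of constants and Lemma 2.3, the derivative of the $\xi$ component with respect to $\mu_1$ is
\begin{equation}
(\mathcal LW)(\xi)=\int_\R\sech t\ e^{-B(t+\pi)}\,W\bigl(1,e^{B(t+\pi)}\xi\bigr)\,dt .
\end{equation}
The field $W(1,\cdot)$ is an arbitrary polynomial vector field of degree at most two.
On the complexification of this space, the rotations $e^{Bt}$ act diagonally with characters $e^{ijt}$, $j\in\mathbf Z$.
Thus the eigenvalues of $\mathcal L$ are among the non-zero numbers $(-1)^j\pi\sech(\pi j/2)$.
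Consequently, $\mathcal LW$ can be any polynomial vector field $\tilde Q$ of degree at most two.

Along the unperturbed solution we have $\xi_2(t)=-\dot\xi_1(t)$, and $z_E$ vanishes at $t=\pm T/2$.
So the derivative of the $P$ component with respect to $\mu_2$ is
\[
\lim_{k\to\infty}\lambda\int_{-T/2}^{T/2}(\rho_E-r_E^2)\,\xi_1(t)\,dt=2c_1\lambda\xi_1,\qquad c_1=\int_\R\sech^2t\,\cos t\,dt>0 .
\]
Here each of the two terms contributes $c_1\lambda\xi_1$, because $\xi_1(\pm T/2)=\xi_1$ and $\xi_1(0)=-\xi_1$.

Now put $\mu_1=\varepsilon$, $\mu_2=\varepsilon^2$ and $P=\varepsilon p$. Since $P$ is exactly conserved for $\mu_2=0$, the limit map in the coordinates $(\xi,p)$ is
$id+\varepsilon R+O(\varepsilon^2)$ in $C^1$ on bounded sets, where $R$ is the vector field
\begin{equation}\label{RG}
\dot\xi=2pB\xi+\tilde Q(\xi),\qquad\dot p=2c_1\lambda\xi_1 .
\end{equation}
Let Eq.(\ref{S}) be the given system. Choose $\lambda=1/(4c_1)$ and $\tilde Q(\xi)=\delta\,Q((\xi-e_2)/\delta)$, and substitute $\xi=e_2+\delta y$, $p=-\delta u/2$.
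Then Eq.(\ref{RG}) becomes
\[
\dot u=-y_1,\qquad\dot y=u\,e_1+Q(y)-\delta\,uBy .
\]
Fix $\delta>0$ so small that this system has a normally attracting manifold diffeomorphic to $N$.
This fixes $W$, and we take $L$ so large that $|\xi|<L$ on the manifold.
For small $\varepsilon>0$, Lemma 2.2 gives a normally attracting manifold of $\Pi$, diffeomorphic to $N$, on which $\Pi$ is isotopic to the identity.
Thm.2.5 completes the proof. \qed

\subsection{Tori of arbitrary dimension}

\hd{Theorem 4.3.} Let $n\geq3$ and $1\leq d\leq n-1$. There is a quadratic vector field on $\R^n$ which has infinitely many pairwise disjoint attracting
$\nu$-normally hyperbolic invariant $d$-tori in a bounded region. In particular, Eq.(1.3) holds.

\hd{Proof.} Thm.3.1 covers $(n,d)=(3,1)$ and $(3,2)$. Prop.4.1 and Thm.4.2 with $m=d$ cover $(n,d)=(d+1,d)$ for $d\geq3$.
In every other case, take the example $X$ with the same $d$ and add the equations $\dot x_j=-\Lambda x_j$ for the missing coordinates.
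All the tori of $X$ lie in a bounded set, on which $\|DX\|\leq C$.
Their tangential contraction rates are then at most $C$, and they all remain normally attracting if $\Lambda>\nu C$. \qed

\hd{Remark 4.4.} The range of $n$ and the degree in Thm.4.3 are optimal. For $n=2$, a quadratic vector field has finitely many limit cycles [2].
An affine vector field with a compact invariant set has an equilibrium, namely a limit of time averages of a bounded orbit.
Homotheties about this point carry an invariant torus to arbitrarily close invariant tori, so none of them is isolated.

\hd{Remark 4.5.} Any finite number of the tori survives small perturbations.
Hence, for every $k$ and $q\geq2$, the vector fields with at least $k$ attracting invariant $d$-tori contain a non-empty open subset of the polynomial vector fields of degree at most $q$.
The infinite family itself relies on the heteroclinic cycle, and we do not claim that it persists when the cycle is broken.

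\bigskip
{\large\textbf{References}}
\begin{enumerate}
\renewcommand{\labelenumi}{[\theenumi]}

\item K. Bajer, H. K. Moffatt,
On a class of steady confined Stokes flows with chaotic streamlines,
J. Fluid Mech. 212 (1990), 337--363

\item R. Bam\'on,
Quadratic vector fields in the plane have a finite number of limit cycles,
Publ. Math. IH\'ES 64 (1986), 111--142

\item M. Bobie\'nski, H. \.Zo\l\k{a}dek,
A counterexample to a multidimensional version of the weakened Hilbert's 16th problem,
Mosc. Math. J. 7 (2007), 1--20

\item A. Chenciner,
Bifurcations de points fixes elliptiques I. Courbes invariantes,
Publ. Math. IH\'ES 61 (1985), 67--127

\item H. Chiba,
Extension and unification of singular perturbation methods for ODEs based on the renormalization group method,
SIAM J. Appl. Dyn. Syst. 8 (2009), 1066--1115

\item J. \'Ecalle,
Introduction aux fonctions analysables et preuve constructive de la conjecture de Dulac,
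Hermann, Paris, 1992

\item N. Fenichel,
Persistence and smoothness of invariant manifolds for flows,
Indiana Univ. Math. J. 21 (1971), 193--226

\item S. V. Gonchenko, O. V. Sten'kin, L. P. Shilnikov,
On the existence of infinitely many stable and unstable invariant tori for systems from Newhouse regions with heteroclinic tangencies,
Russ. J. Nonlinear Dyn. 2 (2006), 3--25

\item M. W. Hirsch, C. C. Pugh, M. Shub,
Invariant manifolds,
Lecture Notes in Math. 583, Springer-Verlag, 1977

\item W. G. Hoover,
Canonical dynamics: equilibrium phase-space distributions,
Phys. Rev. A 31 (1985), 1695--1697

\item Yu. S. Ilyashenko,
Finiteness theorems for limit cycles,
Amer. Math. Soc., Providence, 1991

\item F. Legoll, M. Luskin, R. Moeckel,
Non-ergodicity of the Nos\'e--Hoover thermostatted harmonic oscillator,
Arch. Ration. Mech. Anal. 184 (2007), 449--463

\item D. D. Novaes, P. C. C. R. Pereira,
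A version of Hilbert's 16th problem for 3D polynomial vector fields: counting isolated invariant tori,
Math. Nachr. 298 (2025)

\item D. D. Novaes, P. C. C. R. Pereira,
Weakly normally hyperbolic invariant tori: persistence and an averaging principle,
arXiv:2608.00812 (2026)

\item OpenAI,
Uniform bounds for planar polynomial limit cycles,
preprint (2026), github.com/openai/math

\item L. S. Pontryagin,
On dynamical systems close to Hamiltonian ones,
Zh. Eksp. Teor. Fiz. 4 (1934)

\item D. Ruelle, F. Takens,
On the nature of turbulence,
Comm. Math. Phys. 20 (1971), 167--192

\item L. P. Shilnikov,
A case of the existence of a denumerable set of periodic motions,
Soviet Math. Dokl. 6 (1965), 163--166

\end{enumerate}

\end{document}
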